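\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\M}{\overline{\mathrm{M}}}
\newcommand{\Mo}{\mathrm{M}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\dv}{\operatorname{div}}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{Mori dream spaces among Hassett's models of $\M_{0,n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which genus zero Hassett spaces with equal weights, and which with heavy and light weights, are Mori dream spaces. For $n\ge 9$ we show that no Hassett space of total weight greater than $3$ is one, and this bound is sharp. We also settle the question for Kapranov's intermediate blow-ups of $\PP^N$, except for the blow-up along points and lines when $N\ge5$.
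\end{abstract}

\maketitle

\section*{Introduction}

A smooth projective rational variety is a Mori dream space if its Cox ring is finitely generated. Hu and Keel asked whether the moduli space $\M_{0,n}$ of stable pointed rational curves has this property \cite{HK}. It does for $n\le 6$ (see \cite{Cas}). Castravet and Tevelev proved that it does not for $n\ge134$ \cite{CT15}, and the bound was lowered to $13$, $10$ and $8$ in \cite{GK,HKL,Mul}. Braun has now shown that $\M_{0,7}$ is not a Mori dream space \cite{Bra}.

The same question can be asked of the spaces $\M_{0,A}$ of weighted pointed curves \cite{Has}. These are contractions of $\M_{0,n}$, so a negative answer for $\M_{0,n}$ does not pass to them. Indeed, for every $n$ they include Mori dream spaces, such as the toric Losev--Manin space \cite{LM} and the blow-up of $\PP^{n-3}$ at $n-1$ points \cite{CT06,AM}. Our aim is to find where finite generation is lost between these models and $\M_{0,n}$. We work over $\CC$. After the preliminaries in \S\ref{s:back}, we:
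\begin{enumerate}
\item show that the Cox ring of $\M_{0,7}$ remains infinitely generated when twelve particular boundary divisors are removed (Theorem \ref{t:twelve});
\item prove a finite generation criterion for Calabi--Yau pairs of dimension four, and apply it to two Hassett spaces (\S\ref{s:fg});
\item deduce Theorems \ref{A}--\ref{D} below (\S\ref{s:class}).
\end{enumerate}

\subsection{The classification}
We begin with two families for which the answer is complete.

\begin{main}\label{A}
Let $n\ge7$ and $\frac2n<a\le1$. Then $\M_{0,(a^n)}$ is a Mori dream space if and only if $n$ is odd and $a\le\frac{2}{n-1}$.
\end{main}

In the case singled out by the theorem, the space is the symmetric GIT quotient of $(\PP^1)^n$. The log canonical models of $\M_{0,n}$ with respect to a multiple of the total boundary are equal weight Hassett spaces and this quotient \cite{Sim,AS,FS,KiM}. So for $n\ge7$, only the last of these models has a finitely generated Cox ring. For even $n\ge8$, blowing up the finitely many singular points of the quotient already destroys finite generation.

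\begin{main}\label{B}
Let $n=h+l\ge4$ with $h\ge2$, and let $\epsilon>0$ satisfy $l\epsilon\le1$. Then $\M_{0,(1^h,\epsilon^l)}$ is a Mori dream space if and only if $h=2$, or $n\le6$, or $(h,l)=(3,4)$.
\end{main}

For arbitrary weights, the total weight gives an obstruction.

\begin{main}\label{C}
Let $A=(a_1\ge\dots\ge a_n)$ have total weight greater than $3$. If $n\ge9$, or if $n=8$ and $a_1+a_5+a_6+a_7+a_8>1$, then $\M_{0,A}$ is not a Mori dream space.
\end{main}

The bound is sharp for every $n$, since the Losev--Manin space has weights $(1,1,(\frac1{n-2})^{n-2})$. We also show that a Hassett space which is a Mori dream space is either toric or of Picard rank $O(n^6)$ (Corollary \ref{c:rank}).

For $0\le k\le N-2$, let $X_{N,k}$ be obtained from $\PP^N$ by blowing up $N+2$ general points, and then the strict transforms of their linear spans of dimension $1,\dots,k$ in that order. These are the steps in Kapranov's construction of $\M_{0,N+3}$ \cite{Kap}, and they are Hassett spaces \cite[\S6.1]{Has}. Those with $k=0$ or $N\le3$ are known to be Mori dream spaces.

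\begin{main}\label{D}
If $k\ge2$, then $X_{N,k}$ is not a Mori dream space. The blow-up $X_{4,1}$ of $\PP^4$ along six general points and the fifteen lines joining them is a Mori dream space.
\end{main}

\subsection{An obstruction with seven marked points}
Braun showed that a triple cover of $\M_{0,7}$ is birational to the Hilbert square of Vinberg's K3 surface of discriminant three \cite{Vin}. He then obtained infinitely many rigid divisors from an elliptic fibration on that surface. We use both of these ideas. In place of his route through a variety of lines, we give explicit formulas, which let us identify twelve boundary divisors that can be discarded. The obstruction is carried to larger $n$ by Lemma \ref{l:forget}. That lemma extends the comparison in \cite{CT15} between $\M_{0,n}$ and a blown-up Losev--Manin space.

\subsection{Two Mori dream spaces that are not of Fano type}
The anticanonical divisors of $X_{4,1}$ and $\M_{0,(1^3,\epsilon^4)}$ are not big, so the finite generation theorem for varieties of Fano type \cite{BCHM} does not apply to them. Each, however, carries a klt Calabi--Yau boundary whose components span a hyperplane in the Picard group. Theorem \ref{t:fg} exploits this.

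\subsection{What remains}
We do not classify all weights. In particular, we leave open the spaces $X_{N,1}$ for $N\ge5$, and the one chamber with $n=8$ that is excluded from Theorem \ref{C}. See \S\ref{s:open}.

\section{Background on Hassett spaces and their Cox rings}\label{s:back}

In this section we attach a ring to each set of boundary divisors and describe its behavior under forgetful maps. We then record some facts about $\M_{0,7}$.

\subsection{The spaces $\M_{0,A}$}
For $I\subset[n]$ with $2\le|I|\le n-2$, let $\delta_I=\delta_{I^c}$ be the corresponding boundary divisor of $\M_{0,n}$. These divisors generate the Picard group \cite{Kee}. We call the $\delta_{ij}$ \emph{pair divisors} and write $B_2$ for their sum.

A weight datum is a vector $A=(a_1,\dots,a_n)$ of rational numbers with $0<a_i\le1$ and $\sum a_i>2$. Put $a_I=\sum_{i\in I}a_i$. The space $\M_{0,A}$ is smooth and projective. There is a birational morphism $\rho_A\colon\M_{0,n}\to\M_{0,A}$, whose set of exceptional divisors is
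\[
\Gamma_A=\{\delta_I : |I|\ge3,\ a_I\le1\}
\]
(see \cite[\S4]{Has}). In Kapranov's construction, with $n=N+3$, the divisor over the span of the points indexed by $J\subset[n-1]$ is $\delta_{J\cup\{n\}}$. So the exceptional divisors of $\M_{0,n}\to X_{N,k}$ are the $\delta_{J\cup\{n\}}$ with $k+2\le|J|\le N-1$.

\subsection{The rings $R(\Gamma)$}

\begin{definition}
Let $\Lambda$ be the free abelian group on the boundary divisors of $\M_{0,n}$. For a set $\Gamma$ of boundary divisors, let $U_\Gamma$ be the complement of their union, and put
\[
R(\Gamma)=\bigoplus_{D\in\Lambda}H^0(U_\Gamma,\cO(D)).
\]
\end{definition}

The varieties $U_{\Gamma_A}$ and $\M_{0,A}$ are isomorphic in codimension one, and $\Lambda$ surjects onto the free group $\Pic\M_{0,A}$. Hence $R(\Gamma_A)$ is a Laurent polynomial ring over the Cox ring of $\M_{0,A}$. In particular, $\M_{0,A}$ is a Mori dream space if and only if $R(\Gamma_A)$ is finitely generated. Each $R(\Gamma)$ is obtained from $R(\emptyset)$ by inverting finitely many elements, so all Hassett spaces with $n\le6$ are Mori dream spaces.

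\begin{definition}
Let $L\subset[n]$ with $|L|\ge4$. The \emph{trace} $\Gamma|_L$ is the set of boundary divisors $\delta_J$ of $\M_{0,L}$ such that $\delta_I\in\Gamma$ for every $I$ with $I\cap L=J$.
\end{definition}

\begin{lemma}\label{l:forget}
Suppose that $\Gamma$ contains no pair divisor. If $R(\Gamma)$ is finitely generated, then so is $R(\Gamma|_L)$.
\end{lemma}

\begin{proof}
A trace of $\Gamma$ again contains no pair divisor, and traces can be formed one point at a time. So we may assume that $L=[n-1]$. The forgetful map $\pi\colon\M_{0,n}\to\M_{0,n-1}$ is flat with reduced fibers. Its horizontal boundary divisors are the $\delta_{in}$, so $U_\Gamma$ contains the whole generic fiber.

Let $D$ be an integral combination of boundary divisors of $\M_{0,n-1}$, and let $g$ be a rational function with $\dv g+\pi^*D\ge0$ on $U_\Gamma$. Then $g$ has no pole on the generic fiber, so $g=\pi^*g'$. The vertical prime divisors of $U_\Gamma$ lie over exactly the prime divisors of $U_{\Gamma|_L}$. Therefore
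\[
H^0(U_\Gamma,\cO(\pi^*D))=H^0(U_{\Gamma|_L},\cO(D)).
\]
Thus $R(\Gamma|_L)$ is the part of $R(\Gamma)$ with degrees in a subgroup of $\Lambda$. This is the ring of invariants of a diagonalizable group, so it is finitely generated.
\end{proof}

\subsection{Curves on $\M_{0,7}$}\label{ss:curves}
Every boundary divisor of $\M_{0,7}$ is indexed by a unique pair or triple. For $2\le|I|\le4$, let $C_I\subset\delta_I$ be the curve obtained by moving the node along the component that carries $I^c$, as in \cite{KM}. Such curves cover $\delta_I$, and
\begin{equation}\label{e:CI}
\delta_I\cdot C_I=|I|-5,\qquad \delta_{I\cup\{j\}}\cdot C_I=1\quad(j\notin I).
\end{equation}
All other boundary divisors have degree zero on $C_I$. Every prime divisor other than $\delta_I$ has nonnegative degree on $C_I$.

Let $z_1,\dots,z_7$ denote the marked points. Given integers $w_{ij}=w_{ji}$ with $\sum_{j\ne i}w_{ij}=0$ for all $i$, the product $\prod_{i<j}(z_i-z_j)^{w_{ij}}$ is a unit on $\Mo_{0,7}$. Its order along $\delta_I$ is $\sum_{\{i,j\}\subset I}w_{ij}$. Principal divisors have degree zero on every curve class $\beta$. So if $\beta$ has degree zero on each pair divisor, there are numbers $\lambda_i$ such that
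\begin{equation}\label{e:keel}
\sum_{k\ne i,j}\delta_{ijk}\cdot\beta=\lambda_i+\lambda_j\qquad\text{for all }i\ne j.
\end{equation}

\subsection{A tricanonical form}
Let $\xi_k=\sum_i z_i^k\,\partial/\partial z_i$ for $k=0,1,2$. Let $\nu$ be the contraction of $dz_1\wedge\dots\wedge dz_7$ with $\xi_0\wedge\xi_1\wedge\xi_2$, and put
\[
\Theta=\frac{\nu^{\otimes3}}{\prod_{i<j}(z_i-z_j)}.
\]
A M\"obius transformation $g$ multiplies both numerator and denominator by $\prod_i g'(z_i)^3$. So $\Theta$ descends to a nowhere vanishing tricanonical form on $\Mo_{0,7}$.

\begin{lemma}\label{l:terminal}
On $\M_{0,7}$ we have $\dv\Theta=-B_2$, so $K+\frac13B_2\sim_\QQ0$. If $\Theta$ has order zero along a prime divisor on a normal birational model of $\M_{0,7}$, then that divisor appears on $\M_{0,7}$.
\end{lemma}

\begin{proof}
Let $|I|=m\in\{2,3\}$, and fix three points outside $I$. The divisor $\delta_I$ is obtained by blowing up a diagonal of codimension $m-1$. So the order of $\Theta$ along it is $3(m-2)-\binom m2$, which is $-1$ for $m=2$ and $0$ for $m=3$.

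The divisor $B_2$ has simple normal crossings. By \cite[Corollary 2.31]{KoM}, every exceptional divisor over $(\M_{0,7},\frac13B_2)$ has discrepancy at least $\frac13$. Hence $\Theta$ vanishes along every such divisor.
\end{proof}

\section{An obstruction with seven marked points}\label{s:seven}

Let $\Gamma_0$ be the set of the twelve divisors $\delta_I\subset\M_{0,7}$ for which $I\subset[6]$ is a triple containing one of the pairs $\{1,4\}$, $\{2,5\}$, $\{3,6\}$. This section proves the following result. The case $\Gamma=\emptyset$ is due to Braun \cite{Bra}.

\begin{theorem}\label{t:twelve}
If $\Gamma\subset\Gamma_0$, then $R(\Gamma)$ is not finitely generated.
\end{theorem}

\subsection{Approach}
We identify $\Mo_{0,7}$ birationally with a finite quotient of $S\times S$, where $S$ is a K3 surface. Lemma \ref{l:terminal} then shows that curves on $S$ give divisors on $\M_{0,7}$. The divisors in $\Gamma_0$ come from components of one fiber of an elliptic fibration. The sections of this fibration give infinitely many divisors that stay rigid when $\Gamma_0$ is removed.

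\subsection{The surface $S$}
Fix distinct $\alpha_1,\alpha_2,\alpha_3\in\CC$ and put $f(x)=\prod_i(x-\alpha_i)$. The triple cover $w^3=f(x)f(y)$ of $\PP^1\times\PP^1$ has nine singularities of type $A_2$. Its minimal resolution $S$ is a K3 surface, with nowhere vanishing form $\eta=dx\wedge dy/w^2$. The group $\mu_3$ acts by scaling $w$.

Let $X_i$ and $Y_j$ be the strict transforms of the ramification curves over $x=\alpha_i$ and $y=\alpha_j$. Over $(\alpha_i,\alpha_j)$ there are two exceptional curves, which form a chain $X_i,E_{ij},E'_{ij},Y_j$. The functions $(x-\alpha_i,\,y-\alpha_j)$ vanish to orders $(2,1)$ along $E_{ij}$ and $(1,2)$ along $E'_{ij}$. All $24$ curves are smooth, rational and $\mu_3$-invariant. Let $Z$ be the union of the twelve curves $E_{ij},E'_{ij}$ with $i\ne j$.

\begin{lemma}\label{l:sections}
There are infinitely many irreducible $\mu_3$-invariant curves $N\not\subset Z$ on $S$ such that every regular function on $S\setminus(N\cup Z)$ is constant.
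\end{lemma}

\begin{proof}
The components of $Z$, together with the $X_i$ and $Y_j$, form a cycle of eighteen $(-2)$-curves. This cycle is a fiber of an elliptic fibration on $S$. The curves $E_{11}$ and $E'_{11}$ each meet it once, so they are sections. Take $E_{11}$ as the zero section. In characteristic zero, a nonzero torsion section is disjoint from the zero section \cite[VII.3]{Mir}. Hence $E'_{11}$ has infinite order.

The group $\mu_3$ preserves the fibration and both sections, so it preserves every multiple $N$ of $E'_{11}$. Since $N$ meets the cycle once, the configuration $N\cup Z$ has type $6A_2+A_1$ or $5A_2+A_3$. In particular it is negative definite. The polar divisor of a rational function is nef, so it must vanish if it is supported on $N\cup Z$.
\end{proof}

\subsection{An explicit birational map}
Let $Y=(S\times S)/(\mu_3\times\ZZ/2)$, where $\mu_3$ acts diagonally and $\ZZ/2$ exchanges the factors. We use subscripts $1$ and $2$ for the two factors. The action is free in codimension one. So $\Omega=(\eta_1\wedge\eta_2)^{\otimes3}$ descends to a tricanonical form of order zero along every prime divisor of $Y$.

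Consider the torus
\[
T=\{(p,q)\in(\CC^*)^3\times(\CC^*)^3 : p_1p_2p_3=q_1q_2q_3=1\}.
\]
Let $H$ be the group of order six generated by inverting all coordinates and by scaling all coordinates by a cube root of unity.

\begin{proposition}\label{p:birational}
Both $\Mo_{0,7}$ and $Y$ are birational to $T/H$. Under the identification constructed below, $\Theta$ is a constant multiple of $\Omega$. Consequently every prime divisor of $Y$ appears on $\M_{0,7}$.
\end{proposition}

\begin{proof}
\emph{The map to $\Mo_{0,7}$.} Put $P(z)=\prod_k(z-p_k)$ and $Q(z)=\prod_k(z-q_k)$. Let $e_k$ and $e_k'$ be the elementary symmetric functions of $p$ and $q$. On $T$ we have
\begin{equation}\label{e:r}
P(z)-Q(z)=-uz(z-r),\qquad u=e_1-e_1',\qquad r=\frac{e_2-e_2'}{e_1-e_1'}.
\end{equation}
So $\{0,\infty,r\}$ is a fiber of the degree three map $P/Q$. Send $(p,q)$ to
\[
(z_1,\dots,z_7)=(p_1,p_2,p_3,q_1,q_2,q_3,r).
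\]
This map is $H$-invariant. Conversely, take seven general points, and a function with zeros at the first three and poles at the next three. Its fiber through the seventh point contains two further points. Moving these to $0$ and $\infty$ gives $z_1z_2z_3=z_4z_5z_6$, and we rescale to make this product $1$. The six possible choices form one $H$-orbit. Hence $T/H$ is birational to $\Mo_{0,7}$.

\emph{The map to $Y$.} For general $(p,q)$, use the M\"obius transformations that send the $\alpha_k$ to the $p_k$ and to the $q_k$ to write, uniquely,
\begin{equation}\label{e:pq}
p_k=\frac1s\cdot\frac{x_1-\alpha_k}{x_2-\alpha_k},\qquad
q_k=\frac1t\cdot\frac{y_2-\alpha_k}{y_1-\alpha_k}.
\end{equation}
The equations of $T$ become $s^3=f(x_1)/f(x_2)$ and $t^3=f(y_2)/f(y_1)$. The invariants of the scaling are generated by $x_1,x_2,y_1,y_2$ and $s/t$. Setting $s/t=w_1/w_2$ identifies this field with $\CC(S\times S)^{\mu_3}$. Inversion exchanges the subscripts and inverts $s$ and $t$, so it acts as the exchange of factors. Hence $T/H$ is birational to $Y$.

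\emph{The forms.} We write $\doteq$ for equality up to a nonzero constant. Let $\omega_p$ and $\omega_q$ be invariant $2$-forms on the two factors of $T$, and let $V(p)=\prod_{i<j}(p_i-p_j)$. Where $u\ne0$, the image of $T$ in $\CC^7$ is cut out by
\[
G_1=e_3-1,\qquad G_2=e_3-e_3',\qquad G_3=uz_7-(e_2-e_2').
\]
The residue of $dz_1\wedge\dots\wedge dz_7$ with respect to these equations is $\doteq\omega_p\wedge\omega_q/u$. The restriction of $\nu$ is, up to sign, this residue times $\det(\xi_kG_l)$. On $(e_1,e_2,e_3)$ the field $\xi_0$ takes the values $(3,2e_1,e_2)$, and $\xi_2$ takes the values $(e_1^2-2e_2,\,e_1e_2-3e_3,\,e_1e_3)$. So along $T$,
\[
\det(\xi_kG_l)=\det\begin{pmatrix}
e_2&ur&-u\\ 3&0&0\\ e_1&u&u(e_1r-r^2-e_2)
\end{pmatrix}=3u^2P(r).
\]
Thus $\nu\doteq uP(r)\,\omega_p\wedge\omega_q$. By \eqref{e:r} we have $P(r)=Q(r)$ and $\prod_kP(q_k)=u^3Q(r)$. Hence $\prod_{i<j}(z_i-z_j)\doteq V(p)V(q)\,u^3P(r)^3$, and
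\[
\Theta\doteq\frac{(\omega_p\wedge\omega_q)^{\otimes3}}{V(p)V(q)}.
\]
On the other hand, \eqref{e:pq} gives
\[
\omega_p\doteq d\log\frac{p_1}{p_3}\wedge d\log\frac{p_2}{p_3}\doteq\frac{(x_1-x_2)\,dx_1\wedge dx_2}{f(x_1)f(x_2)},
\qquad V(p)\doteq\frac{(x_1-x_2)^3}{f(x_1)f(x_2)},
\]
and similarly for $q$. Therefore
\[
\Theta\doteq\frac{(dx_1\wedge dy_1\wedge dx_2\wedge dy_2)^{\otimes3}}{(w_1w_2)^6}=\Omega.
\]
The last assertion now follows from Lemma \ref{l:terminal}.
\end{proof}

For an irreducible $\mu_3$-invariant curve $C\subset S$, let $D(C)$ be the prime divisor of $\M_{0,7}$ given by the image of $C\times S$ in $Y$. Distinct curves give distinct divisors.

\begin{lemma}\label{l:identify}
The divisors $D(C)$, for $C$ a component of $Z$, are the members of $\Gamma_0$.
\end{lemma}

\begin{proof}
Restrict the valuation of $C\times S$ to $\CC(S\times S)^{\mu_3}$, and extend it to $\CC(T)$. We obtain the following values.
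\[
\begin{array}{c|ccccc}
C&p_i&p_k\ (k\ne i)&q_j&q_k\ (k\ne j)&r\\ \hline
E_{ij}&4/3&-2/3&-2/3&1/3&\le-2/3\\
E'_{ij}&2/3&-1/3&-4/3&2/3&\ge2/3
\end{array}
\]
The first four columns come from \eqref{e:pq}. For the last, write
\[
r=\frac{\sum p_k^{-1}-\sum q_k^{-1}}{\sum p_k-\sum q_k}.
\]
In the first row the numerator has value $-4/3$ and the denominator has value at least $-2/3$. In the second row these roles are reversed.

In the stable limit, a node separates the points of positive value from those of negative value. So the center of the valuation lies in the corresponding boundary divisor. By Proposition \ref{p:birational} it equals that divisor. Thus $D(E_{ij})$ is indexed by the triple $\{p_i\}\cup\{q_k:k\ne j\}$, and $D(E'_{ij})$ by $\{q_j\}\cup\{p_k:k\ne i\}$. For $i\ne j$, these are the twelve triples that contain some pair $\{p_k,q_k\}$ and omit $r$.
\end{proof}

\subsection{Proof of Theorem \ref{t:twelve}}
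Let $N$ be one of the curves of Lemma \ref{l:sections}, and put $S'=S\setminus(N\cup Z)$. Let $g$ be a rational function on $\M_{0,7}$ with poles only along $D(N)$ and the members of $\Gamma$. By Proposition \ref{p:birational} and Lemma \ref{l:identify}, its pullback to $S\times S$ is regular on $S'\times S'$. So $g$ is constant.

Choose $D\in\Lambda$ linearly equivalent to $D(N)$. We have shown that the graded piece $R(\Gamma)_D$ is one-dimensional. It is spanned by a section whose zero divisor on $U_\Gamma$ is $D(N)$. Given homogeneous generators of $R(\Gamma)$, this section is a scalar multiple of a monomial in them. So one of the generators vanishes along $D(N)$. Since there are infinitely many $N$, there are infinitely many generators. \qed

\section{Finite generation for Calabi--Yau pairs}\label{s:fg}

The goal of this section is to prove that $X_{4,1}$ and $\M_{0,(1^3,\epsilon^4)}$ are Mori dream spaces. Both statements follow from the next criterion.

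\begin{theorem}\label{t:fg}
Let $X$ be a smooth projective rational fourfold, and let $\Delta$ be an effective $\QQ$-divisor such that $(X,\Delta)$ is klt and $K_X+\Delta\sim_\QQ0$. Suppose that
\begin{enumerate}
\item the components of $\Delta$ span a subspace of codimension at most one in $\Pic(X)_\QQ$;
\item a very general point of $X$ lies on a complete curve disjoint from the support of $\Delta$.
\end{enumerate}
Then $X$ is a Mori dream space, and $-K_X$ is not big.
\end{theorem}

\subsection{Proof of the criterion}
We use the following results on projective $\QQ$-factorial klt pairs $(X,B)$.
\begin{itemize}
\item[(M1)] If $\dim X\le4$ and $K_X+B$ is pseudo-effective, then $(X,B)$ has a log minimal model \cite{Sho,Bir}. If $\dim X\le3$, the log canonical divisor of this model is semi-ample \cite{KMM}.
\item[(M2)] Let $\dim X\le 4$, and let $\Pi$ be a rational polytope of klt boundaries. The set of $B\in\Pi$ with $K_X+B$ pseudo-effective is a finite union of rational polytopes $\Pi_j$. For each $j$, one birational contraction $X\dashrightarrow X_j$ is a weak log canonical model for all $B\in\Pi_j$. This is \cite[Theorem 3.4]{SC}, with the minimal model program supplied by \cite{Sho,Bir,BCHM}.
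\item[(M3)] If $B$ is big and $K_X+B$ is nef, then $K_X+B$ is semi-ample \cite[Corollary 3.9.2]{BCHM}.
\item[(M4)] If $B$ is rational and $K_X+B$ is nef of nef dimension at most three, then $K_X+B$ is semi-ample (\cite[Theorem 4.3]{Amb} together with \cite{KMM}). On a fourfold, the condition on the nef dimension says that a very general point lies on a curve of degree zero.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{t:fg}]
The curves in (2) have degree zero on $-K_X\sim_\QQ\Delta$, so this divisor is not big.

Let $\Delta_1,\dots,\Delta_m$ be the components of $\Delta$, and let $G$ be a general very ample divisor. By (2), $G$ is not in the span of the $\Delta_i$. So by (1), every class has the form $\sum t_i\Delta_i+tG$. Intersecting with a curve as in (2) shows that $t\ge0$ if the class is effective. For small rational $\varepsilon>0$, all members of the polytope
\[
\Pi=\Big\{\Delta+\sum t_i\Delta_i+tG : |t_i|\le\varepsilon,\ 0\le t\le\varepsilon\Big\}
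\]
are klt boundaries. Every effective class is a positive multiple of $K_X+B$ for some $B\in\Pi$.

Apply (M2). Let $B$ be a vertex of $\Pi_j$, and let $B'$ be its pushforward to $X_j$. We claim that the nef divisor $K_{X_j}+B'$ is semi-ample. If $t>0$, this is (M3). Suppose that $t=0$. On a common resolution $\varphi\colon W\to X$, $\psi\colon W\to X_j$ we have
\[
\varphi^*(K_X+B)=\psi^*(K_{X_j}+B')+E,\qquad E\ge0.
\]
Let $C\subset W$ be the strict transform of a curve as in (2) through a very general point. The left side has degree zero on $C$, and both terms on the right have nonnegative degree. So $K_{X_j}+B'$ has degree zero on $\psi(C)$, and (M4) proves the claim.

Finitely many semi-ample divisors have a finitely generated multigraded section ring \cite[Lemma 2.8]{HK}. Passing to $X_j$ does not change the sections of sufficiently divisible multiples of $K_X+B$ for $B\in\Pi_j$. Finite generation of a graded domain can be checked on a Veronese subring of finite index \cite[\S1.1.2]{ADHL}. Hence the part of the Cox ring with degrees in the cone spanned by $K_X+\Pi_j$ is finitely generated. These finitely many cones contain all effective classes, so the Cox ring is finitely generated.
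\end{proof}

To check (2) we will use the following observation. If $X\dashrightarrow X'$ is a birational contraction of normal projective varieties, then its inverse is an open embedding outside a subset of codimension at least two. So complete curves in $X'$ that avoid this subset may be regarded as curves in $X$.

\subsection{Points and lines in $\PP^4$}

\begin{proposition}\label{p:lines}
The variety $X_{4,1}$ is a Mori dream space whose anticanonical divisor is not big.
\end{proposition}

\begin{proof}
The morphism $\rho\colon\M_{0,7}\to X_{4,1}$ contracts the twenty divisors $\delta_{ijk}$ with $i,j,k\in[6]$. Put $\Delta=\frac13\rho_*B_2$. By Lemma \ref{l:terminal}, $K+\Delta\sim_\QQ0$, and the crepant pullback of $\Delta$ is $\frac13B_2$. So the pair is klt.

To check (1), let $\beta$ be a curve class on $\M_{0,7}$ that is orthogonal to the pair divisors and to the contracted divisors. For $i,j\in[6]$, equation \eqref{e:keel} gives $\delta_{ij7}\cdot\beta=\lambda_i+\lambda_j$. For the pair $\{i,7\}$ it then gives
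\[
4\lambda_i+\sum_{j\le6}\lambda_j=\lambda_i+\lambda_7.
\]
So $\lambda_1=\dots=\lambda_6$, and $\beta$ is unique up to scale.

To check (2), let $E$ be the sum of $B_2$ and the contracted divisors. Summing over triples, put
\[
\gamma=\sum_{7\in I}C_I+3\sum_{7\notin I}C_I.
\]
By \eqref{e:CI}, $\gamma$ has degree $0$ on each component of $E$ and degree $10$ on each $\delta_{ij7}$. Hence it is nonnegative on every effective divisor.

For small rational $\varepsilon>0$, let $X'$ be a log minimal model of the pair $(\M_{0,7},\frac13B_2+\varepsilon E)$. The pushforward $E'$ of $E$ is nef. Pull $E'$ back to a common resolution and push it forward to $\M_{0,7}$. This gives a divisor $M$ with $0\le M\le E$, whose class is a limit of movable classes. Therefore $M\cdot\gamma=0$, and $M\cdot C_I\ge0$ for all $I$. It follows that $M\cdot C_I=0$ for every triple $I$.

Let $C^{(m)}=\sum_{|I|=m}C_I$. The degrees of $(\delta_{ij},\delta_{ijk})$ on $C^{(2)}$, $C^{(3)}$ and $C^{(4)}$ are $(-3,3)$, $(0,2)$ and $(5,-1)$. So $6C^{(3)}\equiv5C^{(2)}+3C^{(4)}$, and $M$ has degree zero on $C^{(2)}$ and $C^{(4)}$. These two classes span the $S_7$-invariant curve classes, among which is the cube of an invariant ample class. Hence $M=0$, and so $E'=0$.

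General complete intersection curves on $X'$ now give curves on $\M_{0,7}$ that are disjoint from $E$. Since $\rho^*\Delta$ is supported on $E$, their images satisfy (2).
\end{proof}

\subsection{Three heavy and four light points}

\begin{proposition}\label{p:34}
For $0<\epsilon\le\frac14$, the variety $X=\M_{0,(1^3,\epsilon^4)}$ is a Mori dream space whose anticanonical divisor is not big.
\end{proposition}

\begin{proof}
We use the letters $h,h',h''$ for the heavy points $1,2,3$, and $l,l'$ for the light points $4,\dots,7$. The morphism $\rho\colon\M_{0,7}\to X$ contracts the divisors of types $hhh$ and $lll$. The unit
\[
g=\frac{\prod_{h,l}(z_h-z_l)}{\prod_{h<h'}(z_h-z_{h'})^2\,\prod_{l<l'}(z_l-z_{l'})}
\]
has the following orders along the boundary.
\[
\begin{array}{c|ccccccc}
\text{type}&hh&hl&ll&hhh&hhl&hll&lll\\ \hline
\text{order}&-2&1&-1&-6&0&1&-3
\end{array}
\]
For small rational $\varepsilon>0$, put $\Delta=\rho_*(\frac13B_2+\varepsilon\dv g)$. Only contracted divisors have negative coefficients in $\frac13B_2+\varepsilon\dv g$, and all coefficients are less than $1$. So $\Delta$ is effective, $K_X+\Delta\sim_\QQ0$, and $(X,\Delta)$ is klt. The components of $\Delta$ are the pair divisors and the divisors of type $hll$.

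To check (1), let $\beta$ be orthogonal to all boundary divisors of $\M_{0,7}$ except those of type $hhl$. We apply \eqref{e:keel} three times. The pairs $ll'$ give $\lambda_l=0$. The pairs $hl$ then give
\[
\delta_{hh'l}\cdot\beta=\tfrac12(\lambda_h+\lambda_{h'}-\lambda_{h''}).
\]
Finally, the pairs $hh'$ give $\lambda_h+\lambda_{h'}=2\lambda_{h''}$. So $\lambda_1=\lambda_2=\lambda_3$, and $\beta$ is unique up to scale.

To check (2), let $E$ be the sum of all boundary divisors of $\M_{0,7}$ that are not of type $hhl$. By \eqref{e:CI}, the class
\[
\gamma=2C_{123}+C_{456}+C_{457}+C_{467}+C_{567}
\]
has degree $0$ on each component of $E$, and degree $1$ on each divisor of type $hhl$. So $\gamma$ is nonzero and is nonnegative on effective divisors. It follows that $E$ is not big.

Let $F$ be a general fiber of the map $\M_{0,7}\to\M_{0,4}$ that forgets the heavy points. The divisor $E$ contains the whole fiber over each boundary point of $\M_{0,4}$. If $E|_F$ were big, then $E+mF$ would be big for large $m$, and hence so would $E$. Thus $E|_F$ is not big.

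The klt threefold pair $(F,(\frac13B_2+\varepsilon E)|_F)$ has log canonical class $\varepsilon E|_F$. By (M1), it has a minimal model on which this class is semi-ample. The associated fibration has fibers of positive dimension. General complete intersection curves in its general fibers give a covering family of curves in $F$ of degree zero on $E$. These curves are disjoint from $E$. Since $\rho^*\Delta$ is supported on $E$, their images satisfy (2).
\end{proof}

\section{Classification of Hassett spaces}\label{s:class}

We now prove the theorems of the introduction. Each negative statement comes from the following consequence of Lemma \ref{l:forget} and Theorem \ref{t:twelve}.

\begin{corollary}\label{c:test}
Suppose that $\Gamma_A$ contains no pair divisor. Suppose also that $\Gamma_A|_L\subset\Gamma_0$ for some set $L$ of seven points, suitably numbered. Then $\M_{0,A}$ is not a Mori dream space. The second hypothesis holds if all members of $\Gamma_A|_L$ are indexed by triples inside one four-element set.
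\end{corollary}

For the last sentence, note that $\Gamma_0$ includes all four triples in $\{1,2,4,5\}$.

\subsection{Proof of Theorem \ref{A}}
Put $m=\lfloor n/2\rfloor$. Since $na>2$, the inequality $ma\le1$ holds exactly when $n$ is odd and $a\le\frac2{n-1}$. In that case $\Gamma_A$ consists of all boundary divisors other than the pair divisors. This is also the exceptional set for $X_{n-3,0}$, so $R(\Gamma_A)$ is finitely generated by \cite{CT06}.

Suppose that $ma>1$. Then $\Gamma_A$ contains no pair divisor, and no $\delta_I$ with $|I|=m$. Let $L$ be any set of seven points. Since $0\le m-3\le n-7$, every triple in $L$ has the form $I\cap L$ with $|I|=m$. So $\Gamma_A|_L=\emptyset$, and Corollary \ref{c:test} applies. \qed

\subsection{Proof of Theorem \ref{C}}
Let $\sigma>3$ be the total weight. The complement of a pair has weight at least $\sigma-2>1$, so no pair divisor is contracted. Let $L=\{n-6,\dots,n\}$, and call a subset $J\subset L$ \emph{small} if $a_J+a_{L^c}\le1$.

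Let $J\subset L$ be a triple such that neither $J$ nor $L\setminus J$ is small. Add the points of $L^c$ to $J$ one at a time. The weight starts below $\sigma-1$, ends above $1$, and grows by at most $1$ at each step. Since $\sigma-2>1$, at some stage we have a set $I$ with $1<a_I<\sigma-1$. So $\delta_J\notin\Gamma_A|_L$.

Let $n\ge9$. If some triple were small, then $a_1+a_2\le1$. The other four points of $L$ would each have weight at most $\frac12$, giving $\sigma\le3$. Hence no triple, and so no four-element set, is small. Thus $\Gamma_A|_L=\emptyset$.

Let $n=8$. If a small triple contained one of the points $2,3,4$, then $a_1+a_4+a_7+a_8\le1$. This would give $a_2+a_5\le1$ and $a_3+a_6\le1$, and again $\sigma\le3$. So all small triples lie in $\{5,6,7,8\}$. By hypothesis this set is not small, and hence no four-element set is small. Thus $\Gamma_A|_L$ is indexed by triples in $\{5,6,7,8\}$.

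In both cases Corollary \ref{c:test} applies. \qed

\subsection{Proof of Theorem \ref{B}}
The space is toric if $h=2$. It is a Mori dream space if $n\le6$ by \S\ref{s:back}, and if $(h,l)=(3,4)$ by Proposition \ref{p:34}. If $n=7$ and $h\ge4$, then at most one divisor is contracted, and it is indexed by a triple. So Corollary \ref{c:test} applies. If $n\ge8$ and $h\ge3$, then the total weight exceeds $3$ and $a_1=1$. So Theorem \ref{C} applies. \qed

\subsection{Proof of Theorem \ref{D}}
The statement about $X_{4,1}$ is Proposition \ref{p:lines}. Let $k\ge2$. If $N=4$, then $X_{N,k}=\M_{0,7}$. If $N\ge5$, let $L$ consist of seven of the first $N+2$ points. No pair divisor is contracted, and neither is $\delta_{J\cup\{n\}}$ for any triple $J\subset L$. So the trace on $L$ is empty. In both cases Corollary \ref{c:test} applies. \qed

\subsection{A bound on the Picard rank}
The Picard rank of $\M_{0,n}$ grows exponentially with $n$, as does that of the Losev--Manin space. Among Hassett spaces that are Mori dream spaces, such growth occurs only in the toric case.

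\begin{corollary}\label{c:rank}
If $\M_{0,A}$ is a Mori dream space, then it is toric or its Picard rank is at most $\frac12\sum_{i=0}^6\binom ni$.
\end{corollary}

\begin{proof}
Suppose that some $\delta_{ij}$ is contracted. Raising $a_i$ and $a_j$ to $1$ gives the Losev--Manin space, which therefore has a birational morphism to $\M_{0,A}$. So $\M_{0,A}$ is toric.

Otherwise, let $\mathcal F$ be the family of sets $I$ for which $\delta_I$ is not contracted. By Corollary \ref{c:test}, there is no seven-element set $L$ all of whose subsets have the form $I\cap L$ with $I\in\mathcal F$. The Sauer--Shelah lemma \cite{Sau} then gives $|\mathcal F|\le\sum_{i\le6}\binom ni$. The corresponding $|\mathcal F|/2$ divisors generate the Picard group.
\end{proof}

\section{Remaining cases}\label{s:open}

Apart from the families above, we have not classified the weights with $n=7$ or with total weight at most $3$. Two specific cases would complete Theorems \ref{C} and \ref{D}.

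\begin{question}
Is $X_{N,1}$ a Mori dream space for $N\ge5$?
\end{question}

By Lemma \ref{l:forget}, a negative answer for one $N$ gives a negative answer for all larger $N$. But every seven-point trace corresponds to $X_{4,0}$ or $X_{4,1}$, and both are Mori dream spaces. So no argument that only forgets down to seven points can give a negative answer.

\begin{question}
Is $\M_{0,((4/5)^4,(1/20)^4)}$ a Mori dream space?
\end{question}

This is the only chamber with $n=8$ and total weight greater than $3$ that Theorem \ref{C} omits. Indeed, if $a_1+a_5+\dots+a_8\le1$, then $a_3+a_4>1$. So a set has weight at most $1$ exactly when it contains at most one of the first four points. Forgetting one of those four points leads to the Mori dream space of Proposition \ref{p:34}.

\begin{thebibliography}{ADHL}

\bibitem[AS]{AS} V.~Alexeev and D.~Swinarski, \emph{Nef divisors on $\overline M_{0,n}$ from GIT}, arXiv:0812.0778.

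\bibitem[Amb]{Amb} F.~Ambro, \emph{The moduli b-divisor of an lc-trivial fibration}, Compos. Math. \textbf{141} (2005).

\bibitem[AM]{AM} C.~Araujo and A.~Massarenti, \emph{Explicit log Fano structures on blow-ups of projective spaces}, Proc. Lond. Math. Soc. \textbf{113} (2016).

\bibitem[ADHL]{ADHL} I.~Arzhantsev, U.~Derenthal, J.~Hausen and A.~Laface, \emph{Cox rings}, Cambridge Univ. Press, 2015.

\bibitem[Bir]{Bir} C.~Birkar, \emph{On existence of log minimal models}, Compos. Math. \textbf{146} (2010).

\bibitem[BCHM]{BCHM} C.~Birkar, P.~Cascini, C.~Hacon and J.~McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. \textbf{23} (2010).

\bibitem[Bra]{Bra} L.~Braun, \emph{The moduli space of stable rational curves with seven marked points is not a Mori Dream Space}, arXiv:2611.41144.

\bibitem[Cas]{Cas} A.-M.~Castravet, \emph{The Cox ring of $\overline M_{0,6}$}, Trans. Amer. Math. Soc. \textbf{361} (2009).

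\bibitem[CT06]{CT06} A.-M.~Castravet and J.~Tevelev, \emph{Hilbert's 14th problem and Cox rings}, Compos. Math. \textbf{142} (2006).

\bibitem[CT15]{CT15} A.-M.~Castravet and J.~Tevelev, \emph{$\overline M_{0,n}$ is not a Mori dream space}, Duke Math. J. \textbf{164} (2015).

\bibitem[FS]{FS} M.~Fedorchuk and D.~Smyth, \emph{Ample divisors on moduli spaces of pointed rational curves}, J. Algebraic Geom. \textbf{20} (2011).

\bibitem[GK]{GK} J.~L.~Gonz\'alez and K.~Karu, \emph{Some non-finitely generated Cox rings}, Compos. Math. \textbf{152} (2016).

\bibitem[Has]{Has} B.~Hassett, \emph{Moduli spaces of weighted pointed stable curves}, Adv. Math. \textbf{173} (2003).

\bibitem[HKL]{HKL} J.~Hausen, S.~Keicher and A.~Laface, \emph{On blowing up the weighted projective plane}, Math. Z. \textbf{290} (2018).

\bibitem[HK]{HK} Y.~Hu and S.~Keel, \emph{Mori dream spaces and GIT}, Michigan Math. J. \textbf{48} (2000).

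\bibitem[Kap]{Kap} M.~Kapranov, \emph{Chow quotients of Grassmannians. I}, Adv. Soviet Math. \textbf{16} (1993).

\bibitem[Kee]{Kee} S.~Keel, \emph{Intersection theory of moduli space of stable $n$-pointed curves of genus zero}, Trans. Amer. Math. Soc. \textbf{330} (1992).

\bibitem[KMM]{KMM} S.~Keel, K.~Matsuki and J.~McKernan, \emph{Log abundance theorem for threefolds}, Duke Math. J. \textbf{75} (1994); corrections, \textbf{122} (2004).

\bibitem[KM]{KM} S.~Keel and J.~McKernan, \emph{Contractible extremal rays on $\overline M_{0,n}$}, Handbook of moduli II, Int. Press, 2013.

\bibitem[KiM]{KiM} Y.-H.~Kiem and H.-B.~Moon, \emph{Moduli spaces of weighted pointed stable rational curves via GIT}, Osaka J. Math. \textbf{48} (2011).

\bibitem[KoM]{KoM} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Univ. Press, 1998.

\bibitem[LM]{LM} A.~Losev and Y.~Manin, \emph{New moduli spaces of pointed curves and pencils of flat connections}, Michigan Math. J. \textbf{48} (2000).

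\bibitem[Mir]{Mir} R.~Miranda, \emph{The basic theory of elliptic surfaces}, ETS Editrice, Pisa, 1989.

\bibitem[Mul]{Mul} S.~Mullane, \emph{Isoresidual fibrations and the birational geometry of moduli of pointed stable curves}, arXiv:2510.25044.

\bibitem[Sau]{Sau} N.~Sauer, \emph{On the density of families of sets}, J. Combin. Theory Ser. A \textbf{13} (1972).

\bibitem[Sho]{Sho} V.~V.~Shokurov, \emph{Letters of a bi-rationalist. VII. Ordered termination}, Proc. Steklov Inst. Math. \textbf{264} (2009).

\bibitem[SC]{SC} V.~V.~Shokurov and S.~R.~Choi, \emph{Geography of log models: theory and applications}, Cent. Eur. J. Math. \textbf{9} (2011).

\bibitem[Sim]{Sim} M.~Simpson, \emph{On log canonical models of the moduli space of stable pointed genus zero curves}, Ph.D. thesis, Rice University, 2008.

\bibitem[Vin]{Vin} E.~B.~Vinberg, \emph{The two most algebraic K3 surfaces}, Math. Ann. \textbf{265} (1983).

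\end{thebibliography}

\end{document}
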